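\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\elead}{\mathsf{ELead}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fmin}{\underline{f}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The odds, path and time of a comeback in a balls-in-bins process with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that balls are thrown one by one into two bins, and that a bin holding $n$ balls attracts the next one with probability proportional to $n^p$, where $p>1/2$. Oliveira and Spencer showed that a bin starting with a fraction $\alpha<1/2$ of $t$ balls ends up in the lead with probability $\exp(c_p(\alpha)t+O(t^{2/3}))$.

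We show that this probability equals $\gamma_p(\alpha)\,t^{-1/2}e^{c_p(\alpha)t}(1+O(1/t))$, with $\gamma_p$ explicit. This follows from estimates that hold for every feedback function $f$ with $\sum f(n)^{-2}<\infty$, any number of bins and any initial state. We also solve the differential equation that governs the conditioned process, confirming a conjecture of Oliveira and Spencer, and we show that a comeback takes on the order of $t^{2p/(2p-1)}$ balls, with an explicit limit law.
\end{abstract}

\section{Introduction}\label{sec:intro}

Take $B\geq2$ non-empty bins and a positive function $f$, and add balls to the bins one at a time. When the bins hold $n_1,\dots,n_B$ balls, the next ball goes to bin $i$ with probability
$$\frac{f(n_i)}{f(n_1)+\dots+f(n_B)}.$$
This is the \emph{balls-in-bins process with feedback function $f$}, also called a non-linear P\'olya urn. Drinea, Frieze and Mitzenmacher \cite{DFM} studied it as a model of competition, and Khanin and Khanin \cite{KK} as a model of neuron growth. If $f$ is bounded away from $0$, then the condition
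\begin{equation}\label{eq:l2}\sum_{j\geq1}f(j)^{-2}<+\infty\end{equation}
is necessary and sufficient for some bin to be almost surely ahead of all others from some time on \cite{KK,Ol}. For $f(j)=j^p$ it says that $p>1/2$. We assume \eqref{eq:l2} throughout, and write $\elead$ for the event that this eventual leader is bin $1$.

We are interested in $\elead$ when bin $1$ starts behind. For two bins, $t$ balls in total and a deficit of order $\sqrt t$, its probability has a Gaussian limit. This was proved by Mitzenmacher, Oliveira and Spencer \cite{MOS} and extended by Oliveira \cite{Ol}, under smoothness assumptions on $f$. For a deficit of order $t$ there is the following result, in which $[t,\alpha]$ is the state $(\lceil\alpha t\rceil,t-\lceil\alpha t\rceil)$.

\begin{theorem}[From \cite{OS}]\label{thm:OS}
Let $B=2$ and $f(j)=j^p$ with $p>1/2$. There is a smooth negative function $c_p$ on $(0,1/2)$ such that, for $\alpha\in(\delta,1/2-\delta)$ and all large $t$,
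$$c_p(\alpha)t-C_\delta t^{2/3}\leq\ln\Pp_{[t,\alpha]}(\elead)\leq c_p(\alpha)t+C_\delta.$$
\end{theorem}

We know of no sharper estimate in this range, except for the P\'olya urn $p=1$, where the probability is a binomial tail \cite{Wa}. Oliveira and Spencer also approximate the process conditioned on $\elead$ by the solution of an ordinary differential equation. They close with two problems: to treat other feedback functions, and to prove that this solution does not reach $1/2$ in finite time. We are thus led to three questions.

\begin{enumerate}
\item \emph{What is the probability of a comeback, as opposed to its logarithm, for a general $f$?}
\item \emph{Which path does a comeback follow?}
\item \emph{When does the trailing bin catch up?}
\end{enumerate}

We first answer question 1 in the setting of Theorem~\ref{thm:OS}. For $\alpha\in(0,1/2)$ put $\beta=1-\alpha$, and let $\mu=\mu(\alpha)$ be the unique root in $(0,\beta^p)$ of
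\begin{equation}\label{eq:mu}
\int_\alpha^\beta\frac{dv}{v^p+\mu}=\int_\beta^\infty\frac{2\mu\,dv}{v^{2p}-\mu^2}.
\end{equation}

\begin{theorem}\label{thm:power}
Let $B=2$, $f(j)=j^p$ with $p>1/2$, and $\delta>0$. Uniformly over $\alpha\in[\delta,1/2-\delta]$ with $\alpha t\in\N$,
$$\Pp_{[t,\alpha]}(\elead)=\frac{\gamma_p(\alpha)}{\sqrt t}\,e^{c_p(\alpha)t}\left(1+O(1/t)\right),$$
where
$$c_p(\alpha)=\alpha\ln\Big(1+\frac{\mu}{\alpha^p}\Big)+\beta\ln\Big(1-\frac{\mu}{\beta^p}\Big),\qquad
\gamma_p(\alpha)=\sqrt{\frac{p\,\alpha^p\beta^p}{2\pi\mu\,(\mu+\beta\alpha^p-\alpha\beta^p)}}.$$
\end{theorem}

If $\alpha t$ is not an integer, one applies the theorem to $\lceil\alpha t\rceil/t$. In all cases $\ln\Pp_{[t,\alpha]}(\elead)=c_p(\alpha)t-\frac12\ln t+O(1)$, so $c_p$ is the function in Theorem~\ref{thm:OS}.

Theorem~\ref{thm:power} is a consequence of a result that assumes nothing about $f$ beyond \eqref{eq:l2}, not even monotonicity. Fix an initial state $\mathbf x=(x_1,\dots,x_B)$ and let $\fmin(n)=\min_{j\geq n}f(j)$. For $\lambda=(\lambda_2,\dots,\lambda_B)$ in $D=\prod_{i\geq2}[0,\fmin(x_i))$, set
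$$\Lambda=\lambda_2+\dots+\lambda_B,\qquad f_1=f+\Lambda,\qquad f_i=f-\lambda_i\quad(i\geq2),$$
$$\Psi(\lambda)=\lim_{n\to\infty}\sum_{i=1}^B\sum_{j=x_i}^{n-1}\ln\frac{f(j)}{f_i(j)}.$$
We will see that $\Psi$ has a unique minimizer in $D$. In the statements below $\lambda$ is this minimizer, $\Psi=\Psi(\lambda)$, and
$$\sigma_i^2=\sum_{j\geq x_i}\frac1{f_i(j)^2},\qquad d_1=0,\qquad d_i=\frac{\partial\Psi}{\partial\lambda_i}\ \ (i\geq2),\qquad
\eps=\max_{1\leq i\leq B}\,\max_{j\geq x_i}\frac1{\sigma_if_i(j)}\leq1.$$
The standard Gaussian tail is denoted by $\overline\Phi$.

\begin{theorem}\label{thm:general}
The following hold for every $f$ satisfying \eqref{eq:l2}, every $B\geq2$ and every $\mathbf x\in\N^B$.
\begin{enumerate}
\item We have
$$\frac{352^{-B}\,e^{\Psi}}{\prod_{i\geq2}(1+\lambda_i\sigma_i)}\leq\Pp_{\mathbf x}(\elead)\leq\frac{2^{B-1}\,e^{\Psi}}{\prod_{i\geq2}(1+\lambda_i\sigma_i)}.$$
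\item Let $G_1,\dots,G_B$ be independent Gaussians with means $d_i$ and variances $\sigma_i^2$. With an implied constant depending only on $B$,
$$\Pp_{\mathbf x}(\elead)=e^{\Psi}\;\E\Big[\prod_{i\geq2}e^{-\lambda_i(G_i-G_1)}\chi_{\{G_i>G_1\}}\Big]\,(1+O(\eps)).$$
\item Let $B=2$, $x_1\leq x_2$ and $u=\lambda_2\sqrt{\sigma_1^2+\sigma_2^2}$. With an absolute implied constant,
$$\Pp_{\mathbf x}(\elead)=e^{\Psi+u^2/2}\,\overline\Phi(u)\,(1+O(\eps^2)).$$
\item If $f$ is regularly varying with index $p>1/2$, then $\eps^2\leq C_f/\min_ix_i$. If moreover $B=2$ and $x_1\leq x_2$, then $\eps^2\leq C_f/x_2$.
\end{enumerate}
\end{theorem}

For regularly varying $f$ of index $p>1/2$ and two bins, items 3 and 4 give a single formula with relative error $O(1/t)$ for \emph{all} states with $t$ balls in which bin $1$ is not ahead. It covers the Gaussian window, the range of Theorem~\ref{thm:OS}, and the extreme case where bin $1$ has one ball. With more bins and $f(j)=j^p$, the factor $t^{-1/2}$ becomes $t^{-k/2}$, where $k$ is the number of rivals that have to be slowed down (Corollary~\ref{cor:many}). Theorems~\ref{thm:power} and~\ref{thm:general} are proven in Section~\ref{sec:odds}.

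For question 2, return to two bins and $f(j)=j^p$. Let $\hat\alpha_t(s)$ be the fraction of balls in bin $1$ after $\lceil st\rceil$ steps. The drift introduced in \cite{OS} is
$$g_p(\alpha)=-\alpha+\frac{\alpha^pe^{c_p'(\alpha)}}{\alpha^pe^{c_p'(\alpha)}+(1-\alpha)^p}.$$

\begin{theorem}\label{thm:path}
Let $p>1/2$ and $\alpha\in(0,1/2)$. The function $\mu(\cdot)$ decreases strictly to $0$ on $(0,1/2)$, so the relation
$$\mu(A(s))=\mu(\alpha)\,(1+s)^{-p}$$
defines $A(s)\in[\alpha,1/2)$ for all $s\geq0$.
\begin{enumerate}
\item We have $(1+s)A'(s)=g_p(A(s))$, and $\frac12-A(s)\sim\frac{2^{p-1}\mu(\alpha)}{2p-1}\,s^{-p}$ as $s\to\infty$.
\item For each $K>0$ there are $c,C>0$ such that, for all large $t$ and all $w\geq0$,
$$\Pp_{[t,\alpha]}\Big(\sup_{0\leq s\leq K}|\hat\alpha_t(s)-A(s)|>w\,t^{-1/2}\;\Big|\;\elead\Big)\leq Ce^{-cw^2}.$$
\end{enumerate}
\end{theorem}

The equation is printed in \cite{OS} without the factor $1+s$. That factor is needed, because the bins hold $(1+s)t$ balls after $st$ steps, but it only changes the clock. The equation as printed is solved by $r\mapsto A(e^r-1)$, which stays below $1/2$ for all $r$. This proves the conjecture of \cite{OS}. The concentration bound stated there corresponds to taking $w$ of order $t^{1/6}$ in item 2. Theorem~\ref{thm:path} is proven in Section~\ref{sec:path}.

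It follows that bin $1$ does not catch up within $O(t)$ steps, which brings us to question 3. A \emph{tie at level $n$} is a visit to the state $(n,n)$. Let $N$ and $L$ be the levels of the first and last ties, and put
$$V(n)=\sum_{j\geq n}2f(j)^{-2}.$$

\begin{theorem}\label{thm:time}
Let $B=2$ and assume that $f(n)^2V(n)\to\infty$. Take any sequence of initial states $(x,y)$ with $x<y$ and $\Pp_{(x,y)}(\elead)\to0$, and let $\lambda=\lambda_2$ be the minimizer of $\Psi$. Conditioned on $\elead$,
$$\big(\lambda^2V(N),\,\lambda^2V(L)\big)\longrightarrow\big(Y_1^2+Y_2^2,\,Y_1^2\big)$$
in distribution, where $Y_1,Y_2$ are independent standard Gaussians. In particular, for $f(j)=j^p$, $\alpha\in(0,1/2)$ and $s>0$,
$$\lim_{t\to\infty}\Pp_{[t,\alpha]}\big(N\leq s\,t^{2p/(2p-1)}\mid\elead\big)=\exp\Big(-\frac{\mu(\alpha)^2}{2p-1}\,s^{1-2p}\Big).$$
\end{theorem}

The hypothesis on $f$ holds whenever $f(n+1)/f(n)\to1$. The proof is in Section~\ref{sec:time}.

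Several other papers treat neighbouring questions. Gottfried and Grosskinsky \cite{GG1} identify the likely winner from a large initial state for very general feedback, and prove a functional central limit theorem for the unconditioned process. Franchini \cite{Fr} gives sample-path large deviations for urns on the logarithmic scale. For a fixed initial state, ties are studied in \cite{ABK,JFRT,Wa} and the final size of a losing bin in \cite{GG2}. For $p\leq1/2$, where catching up is certain, Oliveira \cite{Ol} finds the limit law of the overtaking time.

A word on our methods. As in \cite{OS}, we use Rubin's exponential embedding \cite{Da}, and for two bins $e^\Psi$ is the Laplace transform considered there. We then change measure in the manner of Bahadur and Rao \cite{BR}. The expression $e^{u^2/2}\overline\Phi(u)$, and the use of log-concavity to obtain uniform estimates, are familiar from saddlepoint approximation \cite{Je}. The symmetry argument at a tie appears in \cite{Wa} for the P\'olya urn. What frees us from assumptions on $f$ is that the equation for the optimal $\lambda$ itself controls the variances of the different bins and, for two bins, the third cumulant; see Lemma~\ref{lem:balance} and \eqref{eq:kappa}.

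Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:embed} sets up the embedding. Sections~\ref{sec:odds}--\ref{sec:time} answer the three questions in turn, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\emph{General notation.} We write $\N=\{1,2,\dots\}$, $\chi_E$ for the indicator of $E$, and $\varphi$ for the standard Gaussian density. The letters $c,C$ denote positive constants that may change from line to line. An $\exp(r)$ variable is exponential with rate $r$.

\medskip
\emph{Balls-in-bins.} The number of balls in bin $i$ after $m$ steps is $I_m(i)$, and $\Pp_{\mathbf x}$ is the law of the process started from $\mathbf x$. Thus $\elead$ is the event that $I_m(1)>\max_{i\geq2}I_m(i)$ for all large $m$. By \eqref{eq:l2}, $f(j)\to\infty$, so the minimum $\fmin(n)$ is attained.

\medskip
\emph{Log-concave random variables.} Call $\xi$ \emph{standard log-concave} if it has mean $0$, variance $1$ and a log-concave density $q$. We use two known facts \cite[Lemmas 5.4 and 5.5]{LV}:
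\begin{equation}\label{eq:LV}q\leq1,\qquad\Pp(\xi\geq0)\geq1/e,\qquad\Pp(\xi\leq0)\geq1/e.\end{equation}
Log-concavity is preserved by convolutions and by non-degenerate weak limits. Hence, if $E_1,E_2,\dots$ are independent $\exp(1)$ variables, then
\begin{equation}\label{eq:xi}\xi=\sum_ka_k(E_k-1),\qquad a_k\in\R,\quad\sum_ka_k^2=1,\end{equation}
is standard log-concave. For $u\geq0$ and $z\in\R$ define
$$H_\xi(u,z)=\E\big[e^{-u(\xi-z)}\chi_{\{\xi>z\}}\big]=\int_0^\infty e^{-uv}q(z+v)\,dv.$$
We write $H_G$ when $\xi$ is a standard Gaussian. Note that $H_G(u,0)=e^{u^2/2}\overline\Phi(u)$.

\begin{lemma}\label{lem:lc}
Let $\xi$ be standard log-concave. Then
\begin{enumerate}
\item $q\geq1/22$ on $[-1/8,1/8]$, and $q$ is $50$-Lipschitz on $[-1/16,1/16]$;
\item $H_\xi(u,z)\leq2/(1+u)$ for all $z$;
\item $H_\xi(u,z)\geq1/(176(1+u))$ for $z\in[-1/8,0]$, and $H_\xi(0,z)\geq1/e$ for $z\leq0$.
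\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:LV} and Chebyshev's inequality, $\Pp(1/8\leq\xi\leq4)\geq1/e-1/8-1/16>0.18$. So $q\geq1/22$ at some point of $[1/8,4]$, and likewise at some point of $[-4,-1/8]$. By log-concavity the same holds in between. The concave function $\ln q$ thus takes values in $[-\ln22,0]$ on $[-1/8,1/8]$, so its slopes on $[-1/16,1/16]$ are at most $16\ln22<50$ in absolute value. As $q\leq1$, item 1 follows.

Item 2 holds because $H_\xi\leq\min\{1,1/u\}$. For $z\in[-1/8,0]$ we have $H_\xi(u,z)\geq\frac1{22}\int_0^{1/8}e^{-uv}dv\geq\frac1{22(8+u)}$. The last claim follows from \eqref{eq:LV}.
\end{proof}

We also need an Edgeworth expansion, whose proof is postponed to Section~\ref{sub:edge}.

\begin{lemma}\label{lem:edge}
Let $\xi$ be as in \eqref{eq:xi} with $|a_k|\leq\eps\leq1$ for all $k$. Put $\kappa=\sum_ka_k^3$ and $\psi(v)=(v^3-3v)\varphi(v)$. With absolute implied constants, for all $u\geq0$ and $z\in\R$,
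$$H_\xi(u,z)=H_G(u,z)+\frac\kappa3\int_0^\infty e^{-uv}\psi(z+v)\,dv+O\Big(\frac{\eps^2}{1+u}\Big)=H_G(u,z)+O\Big(\frac{\eps}{1+u}\Big).$$
\end{lemma}

\section{The exponential embedding}\label{sec:embed}

\subsection{Definition and basic property}

Let $X(i,j)$, for $1\leq i\leq B$ and $j\geq x_i$, be independent $\exp(r_i(j))$ variables. Say that bin $i$ reaches level $n\geq x_i$ at time
$$T_i(n)=\sum_{j=x_i}^{n-1}X(i,j).$$
List the arrivals at all bins in chronological order, up to their first accumulation point if there is one. Rubin's theorem \cite{Da,Ol} says that the successive states form a Markov chain in which bin $i$ receives the next ball with probability proportional to $r_i(I_m(i))$. From now on $\Pp=\Pp_{\mathbf x}$ is the law under which $r_i=f$ for all $i$. The chain is then our process.

\subsection{The leadership event}

By \eqref{eq:l2}, the limits
$$S_i=\lim_{n\to\infty}\Big(T_i(n)-\sum_{j<n}\frac1{f(j)}\Big)$$
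exist almost surely. They are independent and have densities. Also $X(i,n)\to0$ almost surely, since $\E\sum_nX(i,n)^2<\infty$.

Suppose that $S_1<S_i$ for all $i\geq2$. Then $T_1(n+1)<T_i(n)$ for all large $n$ and all $i\geq2$. So while bin $1$ has $n$ balls every other bin has fewer, and $\elead$ holds. The same reasoning applies to any bin, and there is at most one eventual leader. Therefore, up to a null event,
\begin{equation}\label{eq:elead}\elead=\{S_1<S_i\text{ for all }i\geq2\}.\end{equation}

\subsection{Changing the rates}

Fix $\lambda\in D$, and put $\theta_1=-\Lambda$ and $\theta_i=\lambda_i$ for $i\geq2$. Then $f_i=f-\theta_i$ and $\sum_i\theta_i=0$, whence
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=\sum_{i=1}^B\Big\{\sum_{j\geq x_i}\Big[-\ln\Big(1-\frac{\theta_i}{f(j)}\Big)-\frac{\theta_i}{f(j)}\Big]-\theta_i\sum_{j<x_i}\frac1{f(j)}\Big\}.
\end{equation}
The series converge by \eqref{eq:l2} and may be differentiated term by term.

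The normalized variables $\exp(\sum_i\theta_iT_i(n))/\E\exp(\sum_i\theta_iT_i(n))$ form a martingale in $n$. It is bounded in $L^{1+\eta}$ for small $\eta>0$, because $(1+\eta)\lambda\in D$. Its limit defines a probability measure $\Qq$:
\begin{equation}\label{eq:Q}\frac{d\Qq}{d\Pp}=\exp\Big(\sum_{i\geq2}\lambda_i(S_i-S_1)-\Psi(\lambda)\Big).\end{equation}
Under $\Qq$ the $X(i,j)$ are independent $\exp(f_i(j))$ variables. Consequently the variables
$$\xi_i=\frac{S_i-\E_\Qq S_i}{\sigma_i}$$
are independent and of the form \eqref{eq:xi}, with coefficients $1/(\sigma_if_i(j))$. Moreover,
\begin{equation}\label{eq:d}
\E_\Qq(S_i-S_1)=\lim_{n\to\infty}\Big(\sum_{j=x_i}^{n-1}\frac1{f_i(j)}-\sum_{j=x_1}^{n-1}\frac1{f_1(j)}\Big)=\frac{\partial\Psi}{\partial\lambda_i}=d_i.
\end{equation}

\section{The odds of a comeback}\label{sec:odds}

\subsection{The method}

Put $u_i=\lambda_i\sigma_i$. Combining \eqref{eq:elead} with \eqref{eq:Q} and conditioning on $\xi_1$ gives $\Pp(\elead)=e^\Psi J$, where
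\begin{equation}\label{eq:J}
J=\E_\Qq\prod_{i\geq2}e^{-\lambda_i(S_i-S_1)}\chi_{\{S_i>S_1\}}=\E_\Qq\prod_{i\geq2}H_{\xi_i}\Big(u_i,\frac{\sigma_1\xi_1-d_i}{\sigma_i}\Big).
\end{equation}
Lemma~\ref{lem:lc} bounds each factor from above. To bound them from below we need the second arguments to lie in the right range with constant probability. This is where the choice of $\lambda$ matters.

\subsection{The optimal change of rates}

\begin{lemma}\label{lem:balance}
The function $\Psi$ has a unique minimizer $\lambda\in D$, and there $d_i\geq0$ for all $i$. If $\lambda_i>0$, then $d_i=0$, $x_i>x_1$,
\begin{equation}\label{eq:balance}
\sum_{j=x_1}^{x_i-1}\frac1{f_1(j)}=\sum_{j\geq x_i}\Big(\frac1{f_i(j)}-\frac1{f_1(j)}\Big)=\sum_{j\geq x_i}\frac{\Lambda+\lambda_i}{f_1(j)f_i(j)}\leq2\Lambda\sigma_i^2,
\end{equation}
and $\sigma_1^2\leq3\sigma_i^2$.
\end{lemma}

\begin{proof}
The Hessian of $\Psi$ has entries $\sigma_1^2+\sigma_i^2\chi_{\{i=k\}}$, so $\Psi$ is strictly convex. The set $D$ is bounded, the square brackets in \eqref{eq:Psi} are non-negative, and one of them tends to $+\infty$ as $\lambda_i\uparrow\fmin(x_i)$. So the minimizer exists and is unique. The first-order conditions say that $d_i\geq0$, with equality if $\lambda_i>0$.

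If $\lambda_i>0$ then $f_i<f_1$, so $d_i=0$ in \eqref{eq:d} forces $x_i>x_1$ and gives \eqref{eq:balance}. Finally, since $f_1>\Lambda$,
$$\sigma_1^2\leq\frac1\Lambda\sum_{j=x_1}^{x_i-1}\frac1{f_1(j)}+\sum_{j\geq x_i}\frac1{f_i(j)^2}\leq3\sigma_i^2.\qedhere$$
\end{proof}

From now on $\lambda$ is the minimizer. When $B=2$ we write $\mathbf x=(x,y)$, $\lambda=\lambda_2$, $\sigma^2=\sigma_1^2+\sigma_2^2$ and $Z=S_2-S_1$. If $x<y$ then $\Psi'(0)<0$, so $\lambda>0$. If $x=y$ then $\Psi'(0)=0$, so $\lambda=0$. In both cases $\E_\Qq Z=0$ and \eqref{eq:balance} holds.

\subsection{Proof of Theorem~\ref{thm:general}}\label{sub:general}

\begin{proof}[Proof of item 1]
The upper bound follows from \eqref{eq:J} and Lemma~\ref{lem:lc}. For the lower bound, restrict to the event $-1/16\leq\xi_1\leq0$, which has $\Qq$-probability at least $1/352$. Let $z_i=(\sigma_1\xi_1-d_i)/\sigma_i$. If $\lambda_i=0$, then $u_i=0$ and $z_i\leq0$. If $\lambda_i>0$, then $z_i\in[-1/8,0]$ by Lemma~\ref{lem:balance}. Either way the $i$th factor in \eqref{eq:J} is at least $1/(176(1+u_i))$.
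\end{proof}

\begin{proof}[Proof of item 2]
Let $\Pi=\prod_{i\geq2}(1+u_i)^{-1}$ and
$$h(v)=\prod_{i\geq2}H_G\Big(u_i,\frac{\sigma_1v-d_i}{\sigma_i}\Big).$$
The Gaussian expectation in the statement is $J_G=\int h\varphi$. The argument for item 1 applies to it and gives $J_G\geq352^{-B}\Pi$. So it suffices to show that $J=J_G+O(\eps\Pi)$.

Replacing the factors in \eqref{eq:J} one at a time, Lemmas~\ref{lem:lc} and~\ref{lem:edge} give $J=\E_\Qq h(\xi_1)+O(\eps\Pi)$. Each $H_G(u,\cdot)$ is a convolution of log-concave functions, so $h$ is log-concave and hence unimodal. Its total variation is therefore at most $2\sup h\leq2^B\Pi$. By Lemma~\ref{lem:edge} with $u=0$, the distribution function of $\xi_1$ is uniformly within $O(\eps)$ of the Gaussian one. Integration by parts now gives $\E_\Qq h(\xi_1)=J_G+O(\eps\Pi)$.
\end{proof}

\begin{proof}[Proof of item 3]
Under $\Qq$ the variable $\xi=Z/\sigma$ has the form \eqref{eq:xi}. Its coefficients are $1/(\sigma f_2(j))$ for $j\geq y$ and $-1/(\sigma f_1(j))$ for $j\geq x$, all at most $\eps$ in absolute value. We have $J=H_\xi(u,0)$ and
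$$\sigma^3\kappa=\sum_{j\geq y}\Big(\frac1{f_2(j)^3}-\frac1{f_1(j)^3}\Big)-\sum_{j=x}^{y-1}\frac1{f_1(j)^3}.$$
Both sums are non-negative, and every $1/f_i(j)$ that occurs is at most $\eps\sigma$. By \eqref{eq:balance}, each sum is at most $3(\eps\sigma)^2\cdot2\lambda\sigma^2$. Hence
\begin{equation}\label{eq:kappa}|\kappa|\leq6u\eps^2.\end{equation}
Since $\psi$ is integrable and $|\psi(v)|\leq C|v|$, we have $\int_0^\infty e^{-uv}|\psi(v)|\,dv\leq C(1+u)^{-2}$. Lemma~\ref{lem:edge} thus gives $J=H_G(u,0)+O(\eps^2/(1+u))$. The claim follows because $H_G(u,0)\geq1/(176(1+u))$.
\end{proof}

\begin{proof}[Proof of item 4]
We use three standard facts about regular variation with index $p>1/2$ \cite[Section 1.5]{BGT}: $f(\lfloor vn\rfloor)/f(n)\to v^p$ locally uniformly in $v>0$; $\fmin(n)\sim f(n)$; and $\sum_{j\geq n}f(j)^{-2}=O(n/f(n)^2)$. As $\eps\leq1$, we may assume that $\min_ix_i$ (for the second claim, $y$) is large.

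We first show that there is $c=c_f>0$ such that
\begin{equation}\label{eq:gap}\lambda_i\leq(1-c)\fmin(x_i)\quad\text{whenever $i\geq2$ and $x_i$ is large}.\end{equation}
Suppose $\lambda_i>0$, and multiply \eqref{eq:balance} by $\lambda_i$. We have $\lambda_i/f_1\leq1$, and $(\Lambda+\lambda_i)/f_1(j)\geq\lambda_i/f(j)$ for $j\geq x_i$. Therefore
$$1\geq\frac1{x_i}\sum_{j\geq x_i}\frac{\lambda_i^2}{f(j)(f(j)-\lambda_i)}.$$
If \eqref{eq:gap} failed, we would have $\lambda_i/f(x_i)\to1$ along a sequence of states with $x_i\to\infty$. Fatou's lemma would then give $1\geq\int_1^\infty v^{-p}(v^p-1)^{-1}dv=+\infty$, which is absurd.

Let $m_i=\min_{j\geq x_i}f_i(j)$, so that $\eps^{-2}=\min_i\sigma_i^2m_i^2$. For $x_i\leq j<2x_i$ we have $f_i(j)\leq Cm_i$. This follows from \eqref{eq:gap} if $i\geq2$, and directly from regular variation if $i=1$. Hence $\sigma_i^2m_i^2\geq cx_i$, which is the first claim.

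For the second claim only the case $x<y/2$ and $i=1$ remains. By \eqref{eq:balance}, \eqref{eq:gap} and $\lambda<f(y)$,
$$\frac{cy}{f(y)}\leq\sum_{y/2\leq j<y}\frac1{f_1(j)}\leq2\lambda\sigma_2^2\leq\frac{C\lambda y}{f(y)^2}.$$
So $m_1\geq\lambda\geq cf(y)$. Then $f_1(j)\leq Cm_1$ for $y\leq j<2y$, and $\sigma_1^2m_1^2\geq cy$.
\end{proof}

\subsection{The asymptotic form for powers}\label{sub:asym}

Let $f(j)=j^p$ with $p>1/2$, and let $x_i=\alpha_it+O(1)$ with $\alpha_i>0$. For $\nu\in\prod_{i\geq2}[0,\alpha_i^p)$ put $\nu_1=-(\nu_2+\dots+\nu_B)$ and
$$F(\nu)=-\lim_{R\to\infty}\sum_{i=1}^B\int_{\alpha_i}^R\ln(1-\nu_iv^{-p})\,dv,\qquad s_i^2(\nu)=\int_{\alpha_i}^\infty\frac{dv}{(v^p-\nu_i)^2}.$$
The Hessian of $F$ has entries $s_1^2+s_i^2\chi_{\{i=k\}}$, so $F$ is strongly convex. Also $\partial_iF\to+\infty$ as $\nu_i\uparrow\alpha_i^p$, uniformly in the other coordinates. Hence $F$ has a unique minimizer $\mu$.

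The trapezoidal rule states that
$$\sum_{j=x}^{n-1}g(j/t)=t\int_{x/t}^{n/t}g+\frac{g(x/t)-g(n/t)}2+O\Big(\frac1t\int_{x/t}^{n/t}|g''|\Big).$$
Apply it to $g(v)=\ln(1-\nu_iv^{-p})$, $(v^p-\nu_i)^{-1}$ and $(v^p-\nu_i)^{-2}$, and let $n\to\infty$. Evaluating $\Psi$, $\nabla\Psi$ and $\sigma_i$ at the point $t^p\nu$, we get, uniformly for $\nu$ in compact subsets of its range,
\begin{equation}\label{eq:riemann}
\Psi=tF(\nu)+O(1),\quad t^{p-1}\nabla\Psi=\nabla F(\nu)+O(1/t),\quad t^{2p-1}\sigma_i^2=s_i^2(\nu)+O(1/t).
\end{equation}
If $x_i=\alpha_it$ exactly, we get more precisely
\begin{equation}\label{eq:trap}\Psi(t^p\nu)=tF(\nu)-\frac12\sum_{i=1}^B\ln(1-\nu_i\alpha_i^{-p})+O(1/t).\end{equation}

Write the minimizer of $\Psi$ as $\lambda=t^p\mu^{(t)}$. By \eqref{eq:gap}, $\mu^{(t)}$ stays in a compact subset of the range. The first-order conditions for the two minimizers give
$$\langle\nabla F(\mu),\mu^{(t)}-\mu\rangle\geq0,\qquad\langle\nabla F(\mu^{(t)})+O(1/t),\mu-\mu^{(t)}\rangle\geq0.$$
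Adding these and using strong convexity yields $c|\mu^{(t)}-\mu|^2\leq C|\mu^{(t)}-\mu|/t$. That is,
\begin{equation}\label{eq:lambda}\lambda=t^p\big(\mu+O(1/t)\big).\end{equation}
So $\Psi=tF(\mu)+O(1)$, while $\lambda_i\sigma_i=\Theta(\sqrt t)$ if $\mu_i>0$ and $\lambda_i\sigma_i=O(t^{-1/2})$ otherwise. Item 1 of Theorem~\ref{thm:general} now gives the following.

\begin{corollary}\label{cor:many}
Let $f(j)=j^p$ with $p>1/2$ and $x_i=\alpha_it+O(1)$, where the $\alpha_i>0$ are fixed. If $k$ is the number of $i\geq2$ with $\mu_i>0$, then $\Pp_{\mathbf x}(\elead)=\Theta\big(t^{-k/2}e^{tF(\mu)}\big)$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:power}}\label{sub:power}

\begin{proof}
Take $B=2$ and $(\alpha_1,\alpha_2)=(\alpha,\beta)$ above. Then
\begin{equation}\label{eq:Fprime}F'(\nu)=\lim_{R\to\infty}\Big(\int_\beta^R\frac{dv}{v^p-\nu}-\int_\alpha^R\frac{dv}{v^p+\nu}\Big).\end{equation}
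Since $F'(0)<0$, the minimizer $\mu$ is positive and is the unique zero of $F'$. This is equation \eqref{eq:mu}. By the implicit function theorem $\mu$ is smooth in $\alpha$, so the estimates of Section~\ref{sub:asym} are uniform over $\alpha\in[\delta,1/2-\delta]$.

Integrate by parts in the definition of $F$. The boundary term at $R$ is $-R\ln(1-\nu^2R^{-2p})$, which tends to $0$. We obtain
$$F(\nu)=\alpha\ln(1+\nu\alpha^{-p})+\beta\ln(1-\nu\beta^{-p})+p\nu F'(\nu).$$
At $\nu=\mu$ this shows that $F(\mu)$ is the stated value of $c_p(\alpha)$. Differentiating the identity and then setting $\nu=\mu$ gives
\begin{equation}\label{eq:Fsecond}
p\mu F''(\mu)=\frac\beta{\beta^p-\mu}-\frac\alpha{\alpha^p+\mu}=\frac{\mu+\beta\alpha^p-\alpha\beta^p}{(\alpha^p+\mu)(\beta^p-\mu)}.
\end{equation}
From \eqref{eq:riemann}--\eqref{eq:lambda}, $F'(\mu)=0$ and $F''=s_1^2+s_2^2$, we deduce
$$e^\Psi=e^{c_p(\alpha)t}\sqrt{\frac{\alpha^p\beta^p}{(\alpha^p+\mu)(\beta^p-\mu)}}\,(1+O(1/t)),\qquad u^2=t\mu^2F''(\mu)\,(1+O(1/t)).$$
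Now apply items 3 and 4 of Theorem~\ref{thm:general}, together with \eqref{eq:Fsecond} and the estimate $e^{u^2/2}\overline\Phi(u)=(1+O(u^{-2}))/(u\sqrt{2\pi})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:edge}}\label{sub:edge}

\begin{proof}
The function $\psi$ is bounded and integrable and $|\kappa|\leq\eps$, so the term containing $\kappa$ is $O(\eps/(1+u))$. It thus suffices to prove the first equality. By Lemma~\ref{lem:lc} this is trivial if $\eps^2>1/8$, so assume $\eps^2\leq1/8$.

The characteristic function of $\xi$ is $\hat q(s)=\exp\sum_k\ell(a_ks)$, where $\ell(z)=-\ln(1-\ii z)-\ii z$. For real $z$ and $r\geq2$ we have $|\ell^{(r)}(z)|\leq(r-1)!$. By Taylor's formula, $\hat q(s)=e^{-s^2/2+w}$ with
$$|w|\leq\eps|s|^3/3,\qquad|w-\kappa(\ii s)^3/3|\leq\eps^2s^4/4.$$
By concavity, $\ln(1+a_k^2s^2)\geq8a_k^2\ln(1+s^2/8)$. Hence $|\hat q(s)|=\prod_k(1+a_k^2s^2)^{-1/2}$ is at most $(1+s^2/8)^{-4}$, and so is $e^{-s^2/2}$. Using $|e^w-1-w|\leq\frac12|w|^2\max\{1,|e^w|\}$, we see that the difference
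$$\rho(s)=\hat q(s)-e^{-s^2/2}\big(1+\kappa(\ii s)^3/3\big)$$
satisfies $|\rho(s)|\leq\eps^2(s^4/4+s^6/18)(1+s^2/8)^{-4}$.

Now $\rho$ is the Fourier transform of $q-\varphi-\kappa\psi/3$. By Fourier inversion, for $u>0$ the error in the first equality is
$$\frac1{2\pi}\int_\R\frac{e^{-\ii sz}\rho(s)}{u+\ii s}\,ds.$$
Since $|u+\ii s|\geq\max\{u,|s|\}$, this is $O(\eps^2\min\{1,1/u\})$. The case $u=0$ follows by letting $u\downarrow0$.
\end{proof}

\section{The path of a comeback}\label{sec:path}

In this section and the next, $B=2$ and the initial state is $(x,y)$ with $x\leq y$. For $n\geq y$ we split
$$Z=Z_n+R_n,\qquad Z_n=T_2(n)-T_1(n),\qquad R_n=\sum_{j\geq n}\big(X(2,j)-X(1,j)\big).$$
The two parts are independent under both $\Pp$ and $\Qq$. Bin $1$ is the first to reach level $n$ when $Z_n>0$, and it eventually leads when $Z>0$.

\subsection{Solving the differential equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}, item 1]
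With $\beta=1-\alpha$, the derivative of \eqref{eq:Fprime} in $\alpha$ is $(\alpha^p+\nu)^{-1}+(\beta^p-\nu)^{-1}>0$. As $F''>0$, it follows that $\mu'(\alpha)<0$. The expression \eqref{eq:Fprime} is also smooth near $(\alpha,\nu)=(1/2,0)$, where it vanishes and where $F''=2^{2p}/(2p-1)$. So $\mu$ extends smoothly to $\alpha=1/2$, with
$$\mu(1/2)=0,\qquad\mu'(1/2)=-(2p-1)2^{1-p}.$$
This shows that $A(s)$ is well defined and smooth, and gives its asymptotics.

Next, $c_p(\alpha)=F(\mu)$ and $F'(\mu)=0$, so $c_p'$ is the partial derivative of $F$ in $\alpha$, namely $c_p'(\alpha)=\ln(1+\mu\alpha^{-p})-\ln(1-\mu\beta^{-p})$. Therefore
\begin{equation}\label{eq:g}g_p(\alpha)=-\alpha+\frac{\alpha^p+\mu(\alpha)}{\alpha^p+\beta^p}.\end{equation}

Fix $\alpha$ and $\mu=\mu(\alpha)$. Put $a(s)=(1+s)A(s)$, $b(s)=1+s-a(s)$ and
$$W(a,b)=\int_\alpha^a\frac{dv}{v^p+\mu}-\int_\beta^b\frac{dv}{v^p-\mu}.$$
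The expression \eqref{eq:Fprime} vanishes when $(\alpha,\beta,\nu)$ is replaced by $(A(s),1-A(s),\mu(1+s)^{-p})$. After rescaling $v$ by $1+s$, it also vanishes at $(a(s),b(s),\mu)$. Subtracting the same identity for $s=0$ gives
\begin{equation}\label{eq:W}W(a(s),b(s))=0\qquad(s\geq0).\end{equation}
Differentiate this and use $a'+b'=1$. We find
$$a'=\frac{a^p+\mu}{a^p+b^p}=\frac{A^p+\mu(A)}{A^p+(1-A)^p}\in(0,1).$$
By \eqref{eq:g}, $(1+s)A'=a'-A=g_p(A)$.
\end{proof}

\subsection{Concentration around the solution}

\begin{proof}[Proof of Theorem~\ref{thm:path}, item 2]
Let $m=\lceil Kt\rceil$, and let $\mathcal E$ be the event whose conditional probability is to be bounded. We may assume $w\geq1$. Constants may depend on $p$, $\alpha$ and $K$.

We first bound $\Qq(\mathcal E)$. Under $\Qq$, bin $i$ receives the next ball with probability proportional to $f_i(I_k(i))$. Hence
$$M_k=\sum_{j=x}^{I_k(1)-1}\frac1{f_1(j)}-\sum_{j=y}^{I_k(2)-1}\frac1{f_2(j)}$$
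is a $\Qq$-martingale with $M_0=0$. By \eqref{eq:lambda} its increments are $O(t^{-p})$, and for $k\leq m$
$$M_k=t^{1-p}\,W\big(I_k(1)/t,I_k(2)/t\big)+O(t^{-p}).$$
Consider the segment $a+b=1+k/t$, $a\geq\alpha$, $b\geq\beta-1/t$. It contains both $(I_k(1)/t,I_k(2)/t)$ and $(a(k/t),b(k/t))$. Along it, $W$ increases with $a$ at a rate bounded below by a positive constant. So \eqref{eq:W} implies
$$|I_k(1)/t-a(k/t)|\leq C\big(t^{p-1}|M_k|+1/t\big).$$
For large $t$, the event $\mathcal E$ therefore forces $\max_{k\leq m}|M_k|\geq cw\,t^{1/2-p}$. The maximal form of Azuma's inequality gives $\Qq(\mathcal E)\leq2e^{-cw^2}$.

Now $\mathcal E$ depends only on the $X(i,j)$ with $j<n$, where $n=y+m$. Condition on these variables and apply item 2 of Lemma~\ref{lem:lc} to the standardization of $R_n$:
$$\Pp(\mathcal E\cap\elead)=e^\Psi\,\E_\Qq\big[\chi_{\mathcal E}\,e^{-\lambda Z}\chi_{\{Z>0\}}\big]\leq\frac{2e^\Psi\,\Qq(\mathcal E)}{1+\lambda\sqrt{\Var_\Qq R_n}}.$$
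We have $\lambda^2\Var_\Qq R_n\geq\lambda^2\sum_{j\geq n}j^{-2p}\geq ct$. On the other hand, $\Pp(\elead)\geq ce^\Psi t^{-1/2}$ by Theorem~\ref{thm:general} and Section~\ref{sub:asym}. Hence $\Pp(\mathcal E\mid\elead)\leq C\,\Qq(\mathcal E)$.
\end{proof}

\section{The time of a comeback}\label{sec:time}

Throughout this section we work under the hypotheses of Theorem~\ref{thm:time}. The condition $f(n)^2V(n)\to\infty$ implies
\begin{equation}\label{eq:lind}V(n+1)/V(n)\to1,\qquad\fmin(n)^2V(n)\geq\inf_{j\geq n}f(j)^2V(j)\to\infty.\end{equation}

\subsection{Preliminaries}

\begin{lemma}\label{lem:rare}
Along the given sequence of states, $y\to\infty$ and $\lambda^2V(y)\to\infty$.
\end{lemma}

\begin{proof}
Every state gives $\elead$ positive probability, so $y\to\infty$. Suppose that $\lambda^2V(y)=O(1)$ along a subsequence. Then $\lambda/\fmin(y)\to0$ by \eqref{eq:lind}, so eventually $\sigma_2^2\leq V(y)$. By \eqref{eq:balance},
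\begin{equation}\label{eq:bdd}\sum_{j=x}^{y-1}\frac\lambda{f(j)+\lambda}\leq2\lambda^2V(y)=O(1).\end{equation}

We claim that eventually $f(j)>\lambda$ for all $x\leq j<y$. If not, pass to a further subsequence and let $k$ be the largest such index with $f(k)\leq\lambda$. For $k<j<y$ we have $\lambda^2/f(j)^2\leq2\lambda/(f(j)+\lambda)$, so \eqref{eq:bdd} gives $\lambda^2V(k+1)=O(1)$. Then $f(k)^2V(k+1)=O(1)$, which by our hypothesis on $f$ means that $k$ is bounded. Thus $\lambda$ is bounded and $\lambda^2V(y)\to0$. This contradicts \eqref{eq:bdd}, whose $k$th term is at least $1/2$.

The claim and \eqref{eq:bdd} give $\Psi\geq-\sum_{j=x}^{y-1}\lambda/f(j)\geq-C$. Also $\lambda\sigma_2=O(1)$. By item 1 of Theorem~\ref{thm:general}, $\Pp(\elead)$ is bounded away from $0$ along the subsequence, a contradiction.
\end{proof}

\subsection{The first tie}

\begin{lemma}\label{lem:first}
For every $\tau>0$, $\Pp(\lambda^2V(N)>\tau\mid\elead)\to e^{-\tau/2}$.
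\end{lemma}

\begin{proof}
Let $n$ be the least integer with $\lambda^2V(n)\leq\tau$, so that the event in question is $\{N<n\}$. By Lemma~\ref{lem:rare} and \eqref{eq:lind}, eventually $n>y$, and
$$\lambda^2V(n)\to\tau,\qquad\lambda/\fmin(n)\to0.$$
Bin $1$ can be the first to reach level $n$ only if $N<n$. After a tie the two bins are exchangeable. Hence $\Pp(Z_n>0)$ and $\Pp(N<n,\elead)$ both equal $\frac12\Pp(N<n)$. By \eqref{eq:Q},
\begin{equation}\label{eq:ratio}
\Pp(N<n\mid\elead)=\frac{\Pp(Z_n>0)}{\Pp(Z>0)}=\E_\Qq\big[e^{-\lambda R_n}\big]\cdot\frac{\E_\Qq[e^{-\lambda Z_n}\chi_{\{Z_n>0\}}]}{\E_\Qq[e^{-\lambda Z}\chi_{\{Z>0\}}]}.
\end{equation}
The first factor is $\prod_{j\geq n}(1-\lambda^2/f(j)^2)$, which tends to $e^{-\tau/2}$. It remains to show that the last quotient tends to $1$.

Direct computation gives $\lambda\E_\Qq R_n\to\tau$ and $\lambda^2\Var_\Qq R_n\to\tau$, whereas $\lambda^2\sigma^2\geq\lambda^2V(y)/2\to\infty$. Put $\varsigma^2=\Var_\Qq Z_n=\sigma^2-\Var_\Qq R_n$. Then $u'=\lambda\varsigma\to\infty$. Since $\E_\Qq Z=0$, the variable $\xi=(Z_n+\E_\Qq R_n)/\varsigma$ is standard log-concave under $\Qq$; call its density $q$. The quotient in \eqref{eq:ratio} equals
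$$\frac{H_\xi(u',z_0)}{\E_\Qq H_\xi(u',z_1)},\qquad z_0=\frac{\E_\Qq R_n}\varsigma,\quad z_1=\frac{\E_\Qq R_n-R_n}\varsigma.$$
Here $z_0\to0$, and $z_1\to0$ in $\Qq$-probability. The quantity
$$u'H_\xi(u',z)=\int_0^\infty e^{-v}q(z+v/u')\,dv$$
is at most $1$. By item 1 of Lemma~\ref{lem:lc} it equals $q(0)+o(1)$ as $z\to0$ and $u'\to\infty$, uniformly in $q$. Since $q(0)\geq1/22$, the quotient tends to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:time}}

\begin{proof}
Exchanging the bins after the first tie preserves $L$ and changes the winner. So, given $N=m$ and $\elead$, the law of $L$ is its unconditioned law under $\Pp_{(m,m)}$.

Start from $(m,m)$ and fix $r\in(0,1)$. Let $n>m$ be the least integer with $V(n)\leq rV(m)$, and consider the moment when some bin first reaches level $n$. If no tie occurs afterwards, that bin wins. If one does, which is the event $\{L\geq n\}$, that bin wins with probability $1/2$. Therefore
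$$\Pp_{(m,m)}\big(V(L)\leq rV(m)\big)=\Pp_{(m,m)}(L\geq n)=2\,\Pp_{(m,m)}\big(Z_n(Z_n+R_n)<0\big).$$
Let $m\to\infty$. By \eqref{eq:lind} and Lemma~\ref{lem:edge} with $u=0$, the pair $(Z_n,R_n)/\sqrt{V(m)}$ converges in distribution to $(\sqrt{1-r}\,Y_1,\sqrt r\,Y_2)$. For the limit, the event on the right says that $(Y_1,Y_2)$ lies in one of two opposite sectors of angle $\arcsin\sqrt r$. So the displayed probability tends to $\frac2\pi\arcsin\sqrt r$.

Since $N\geq y\to\infty$, we conclude that, conditioned on $\elead$, the ratio $V(L)/V(N)$ is asymptotically independent of $N$ and has the arcsine law in the limit. By Lemma~\ref{lem:first}, $\lambda^2V(N)$ converges to an $\exp(1/2)$ variable. Polar coordinates show that $Y_1^2+Y_2^2$ and $Y_1^2/(Y_1^2+Y_2^2)$ are independent and have exactly these two laws. This proves the first assertion.

For $f(j)=j^p$ we have $V(n)\sim2n^{1-2p}/(2p-1)$, and $\lambda\sim\mu(\alpha)t^p$ by \eqref{eq:lambda}. Hence $\lambda^2V(n)\to2\mu(\alpha)^2s^{1-2p}/(2p-1)$ when $n=\lfloor s\,t^{2p/(2p-1)}\rfloor$, and the second assertion follows.
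\end{proof}

\section{Open problems}\label{sec:open}

When $\eps$ does not tend to $0$, Theorem~\ref{thm:general} determines the probability of a comeback only up to a constant factor. In that case a single waiting time carries a fixed share of the variance of some $S_i$ under $\Qq$. It would be interesting to identify the non-Gaussian corrections that result, for instance for $f(j)=e^{j^a}$.

Theorems~\ref{thm:path} and~\ref{thm:time} concern two bins, and the proof of the latter relies on the symmetry at a tie. We do not know the limit law of the time at which bin $1$ takes the lead when it must overtake several rivals.

\end{document}
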